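\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\allowdisplaybreaks

\begin{document}
\title{\bf A short proof of global existence for the 3D compressible magnetohydrodynamic equations with large initial energy and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider isentropic compressible magnetohydrodynamic flow in $\R^3$ with vacuum at infinity. Hong, Hou, Peng and Zhu proved that classical solutions are global when $(\gamma-1)^{1/6}E_0^{1/2}$ and $\|H_0\|_{L^2}$ are small and $(\gamma-1)^{1/24}E_0\le1$, where $E_0$ is the initial energy. We give a short proof based on a single monotone functional at the $H^1$ level, with no time weights. The proof requires only that $(\gamma-1)E_0$ and $\|H_0\|_{L^2}$ be small.
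\end{abstract}

\tableofcontents

\section{Introduction}

A viscous, resistive, isentropic conducting gas filling $\R^3$ is described by the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=(\nabla\times H)\times H+\mu\Delta u+(\mu+\lambda)\nabla\dv u,\\
&H_t-\nabla\times(u\times H)=\nu\Delta H,\qquad \dv H=0,
\end{aligned}\right.
\end{equation}
together with
\begin{equation}\label{ic}
(\rho,u,H)|_{t=0}=(\rho_0,u_0,H_0),\qquad (\rho,u,H)\to(0,0,0)\quad\text{as }|x|\to\infty .
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the magnetic field $H$. The pressure is $P=\rho^\gamma$, and the coefficients are constants with
\[
\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad \nu>0 .
\]

Local strong solutions with vacuum were constructed by Fan and Yu \cite{FY}. Li, Xu and Zhang \cite{LXZ} obtained global classical solutions of small energy, extending the Navier--Stokes theory of Hoff \cite{Hoff} and Huang, Li and Xin \cite{HLX}. Hong, Hou, Peng and Zhu \cite{HHPZ}, following \cite{HPZ}, showed that the energy may be large if $\gamma$ is close to $1$ and $\|H_0\|_{L^2}$ is small. Their theorem is the subject of this paper.

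The closest later results replace small energy by small mass or by a small scaling-invariant quantity. For the Navier--Stokes equations see Wen and Zhu \cite{WZ}, Li \cite{Li} and Wen \cite{Wen}. For heat-conducting MHD see Hou, Jiang and Peng \cite{HJP}, Liu and Zhong \cite{LZ} and Xu and Zhong \cite{XZho}.

\medskip
\noindent\textbf{Notations.}

(i) $\int f=\int_{\R^3}f\,dx$ and $\|f\|_p=\|f\|_{L^p(\R^3)}$. The norm of an intersection of spaces is the sum of the norms.

(ii) $D^1=\{f\in L^6:\nabla f\in L^2\}$. For $k\ge2$, $D^{k,r}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^r\}$ and $D^k=D^{k,2}$.

(iii) $\dot f=D_tf=f_t+u\cdot\nabla f$.

(iv) $L=\mu\Delta+(\mu+\lambda)\nabla\dv$, $\kappa=2\mu+\lambda$ and $\cR=\Delta^{-1}\dv\dv$. Note that $\mu+\lambda>0$.

(v) $E_0=\int\big(\frac12\rho_0|u_0|^2+\frac1{\gamma-1}\rho_0^\gamma+\frac12|H_0|^2\big)$.

\begin{thm}\label{main}
Given $\bar\rho\ge1$ and $M_1,M_2>0$, there is $\delta\in(0,1]$, depending only on $\mu,\lambda,\nu,\bar\rho,M_1,M_2$, with the following property. Let $1<\gamma\le\frac32$ and $3<q<6$. Suppose that
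\begin{equation}\label{reg}
\begin{gathered}
\rho_0\ge0,\qquad E_0<\infty,\qquad \rho_0,\ \rho_0^\gamma\in H^2\cap W^{2,q},\\
u_0,\ H_0\in D^1\cap D^2,\qquad \dv H_0=0,
\end{gathered}
\end{equation}
that
\begin{equation}\label{comp}
-Lu_0+\nabla\rho_0^\gamma+\tfrac12\nabla|H_0|^2-H_0\cdot\nabla H_0=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2,
\end{equation}
and that $\rho_0\le\bar\rho$, $\|\nabla u_0\|_2^2\le M_1$, $\|\nabla H_0\|_2^2\le M_2$. If
\begin{equation}\label{small}
(\gamma-1)E_0\le\delta,\qquad \|H_0\|_2^2\le\delta,
\end{equation}
then \eqref{mhd}--\eqref{ic} has a unique global classical solution such that $0\le\rho\le2\bar\rho$ and, for all $0<\tau<T<\infty$,
\begin{equation}\label{class}
\left\{\begin{aligned}
&(\rho,P)\in C([0,T];H^2\cap W^{2,q}),\\
&u\in C([0,T];D^1\cap D^2)\cap L^\infty(\tau,T;D^3\cap D^{3,q}),\\
&u_t\in L^\infty(\tau,T;D^1\cap D^2)\cap H^1(\tau,T;D^1),\\
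&H\in C([0,T];H^2)\cap L^\infty(\tau,T;H^3),\\
&H_t\in C([0,T];L^2)\cap H^1(\tau,T;L^2).
\end{aligned}\right.
\end{equation}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{HHPZ} has the same conclusion, with \eqref{small} replaced by
\[
\|H_0\|_2^2\le(\gamma-1)^{1/6}E_0^{1/2}\le\varepsilon,\qquad(\gamma-1)^{1/24}E_0\le1,
\]
where $\varepsilon$ is a small number expressed through generic constants. Since $(\gamma-1)E_0\le\big((\gamma-1)^{1/6}E_0^{1/2}\big)^2$, that theorem follows on taking $\varepsilon=\delta$. Its last condition is not needed.
\end{rem}

\begin{rem}
Condition \eqref{small} allows $E_0$ to be of order $(\gamma-1)^{-1}$. For example, take $u_0=H_0=0$ and $\rho_0=\phi^4$, where $\phi\in C_c^\infty$, $0\le\phi\le1$ and $0<\int\phi^4\le\delta$. These data are admissible for every $\gamma\in(1,\frac32]$, although $(\gamma-1)^{1/6}E_0^{1/2}\to\infty$ as $\gamma\to1$.
\end{rem}

The main task is to bound the density. In \cite{HHPZ} this is done by a bootstrap on five functionals, three of them weighted in time. That argument involves $\nabla\dot u$ and $\nabla H_t$, and it treats $t\le1$ and $t\ge1$ separately. The arguments of \cite{Li,LZ} for heat-conducting flows stay at the $H^1$ level. They couple the $H^1$ estimate with separate estimates of $\int_0^T\|\nabla u\|_2^2\,dt$ and $\|\rho\|_3$, among others, and rely on commutator theorems and a blow-up criterion.

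Here we subtract from $u$ the static response to both the pressure and the Maxwell stress. The remainder $w$ solves $Lw=\rho\dot u$, with no other force. By \eqref{small}, the norms $\|\rho\|_{3/2}$, $\|P\|_1$ and $\|H\|_2$ are small. Consequently the functional $A\sim\|\nabla w\|_2^2+\|P\|_2^2+\|\nabla H\|_2^2$ and its dissipation $B$ satisfy
\[
A^2\le C\delta^{2/3}B
\]
at each time. Every error term in $A'$ is then a small multiple of $B$, so $A$ decreases from $t=0$ on, even if it is large initially. The energy dissipation $\int_0^T\|\nabla u\|_2^2\,dt$, which may be large, is never used. The resulting bound on $\int_0^TB\,dt$ is enough to control the density.

The individual devices are known. Splitting off the response to the pressure is the effective velocity of Sun, Wang and Zhang \cite{SWZ} and Haspot \cite{Has}. It is a form of the effective viscous flux of \cite{Hoff,Lions} and was used for MHD in \cite{HL}. The damping of $P$ appears in \cite{Hoff,HLX}. Correcting $\log\rho$ by $\Delta^{-1}\dv(\rho u)$ goes back to Lions \cite{Lions} and Desjardins \cite{Des}, and is also the route of \cite{Li,LZ}. The last-crossing argument in Lemma \ref{density} is the one behind Zlotnik's inequality \cite{Zl}. The first two lemmas of Section 4 follow the pattern of the blow-up criteria in \cite{HLX2,XZ,HL}.

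Section 2 collects some inequalities and the local existence theorem, which is the only result on \eqref{mhd} that we quote. Section 3 contains the uniform estimates, and Section 4 the continuation argument.

\section{Preliminaries}

We use the Sobolev, interpolation and Morrey inequalities
\begin{gather*}
\|f\|_6\le C\|\nabla f\|_2,\qquad \|f\|_3^2\le\|f\|_2\|f\|_6,\qquad \|f\|_\infty^2\le C\|f\|_6\|\nabla f\|_6,\\
|f(x)-f(y)|\le C\|\nabla f\|_6|x-y|^{1/2}.
\end{gather*}
The operators $L^{-1}$ and $\Delta^{-1}$ have symbols that are homogeneous of degree $-2$ and smooth away from the origin. Hence $\nabla^2L^{-1}$ is bounded on $L^p$ for $1<p<\infty$, and $\nabla L^{-1}$ maps $L^{6/5}$ to $L^2$ and $L^2$ to $D^1$. The same holds for $\Delta^{-1}$.

The third estimate below is the logarithmic inequality of Beale, Kato and Majda \cite{BKM}.

\begin{lem}\label{kernel}
For $u\in W^{1,6}$, $m\in L^2\cap L^{12}$ and $f\in L^2\cap W^{1,6}$,
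\begin{align}
\|\Delta^{-1}\dv m\|_\infty&\le C\|m\|_{L^2\cap L^4},\label{k1}\\
\|u\cdot\nabla\Delta^{-1}\dv m-\cR(u\otimes m)\|_\infty&\le C\|\nabla u\|_6\|m\|_{L^2\cap L^{12}},\label{k2}\\
\|\nabla^2\Delta^{-1}f\|_\infty&\le C\big(1+\|f\|_2+\|f\|_\infty\log(e+\|\nabla f\|_6)\big).\label{k3}
\end{align}
\end{lem}

\begin{proof}
The kernel of $\Delta^{-1}\dv$ is $O(|x|^{-2})$, which is in $L^{4/3}$ on the unit ball and in $L^2$ outside it. This gives \eqref{k1}.

Up to a multiple of the identity, $\partial_i\partial_j\Delta^{-1}$ is the principal value convolution with a kernel $K_{ij}=O(|x|^{-3})$ of mean zero on spheres. The function in \eqref{k2} is therefore
\[
\sum_{i,j}\int K_{ij}(x-y)\big(u^i(x)-u^i(y)\big)m^j(y)\,dy .
\]
By Morrey's inequality its modulus is at most $C\|\nabla u\|_6\,(|\cdot|^{-5/2}*|m|)(x)$. Since $|x|^{-5/2}$ is in $L^{12/11}$ on the unit ball and in $L^2$ outside it, \eqref{k2} follows.

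For \eqref{k3}, split the kernel at the radii $r=(e+\|\nabla f\|_6)^{-2}$ and $1$, and subtract $f(x)$ in the innermost part. The three parts are bounded by $Cr^{1/2}\|\nabla f\|_6$, $C\|f\|_\infty\log(1/r)$ and $C\|f\|_2$.
\end{proof}

We start from the same local theory as \cite{HHPZ}: the strong solution of \cite{FY}, with the additional regularity established in \cite{LXZ}. It involves no smallness.

\begin{lem}[Local existence \cite{FY,LXZ}]\label{local}
For data satisfying \eqref{reg} and \eqref{comp}, problem \eqref{mhd}--\eqref{ic} has a classical solution in the class \eqref{class} on some interval $[0,T_0]$, and solutions in this class are unique. The time $T_0>0$ depends only on $\mu,\lambda,\nu,\gamma,q$ and an upper bound for
\[
E_0+\|(\rho_0,\rho_0^\gamma)\|_{H^2\cap W^{2,q}}+\|\nabla u_0\|_{H^1}+\|H_0\|_{H^2}+\|g\|_2 .
\]
\end{lem}

\section{Time-independent estimates}

Let the data be as in Theorem \ref{main}, with $\delta\in(0,1]$ still to be chosen, and put
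\[
\eta=\delta^{1/18}.
\]
Let $(\rho,u,H)$ be a solution in the class \eqref{class} on $[0,T]$. In this section the constants $C$, and the meaning of ``$\delta$ small'', depend only on $\mu,\lambda,\nu,\bar\rho,M_1,M_2$. In particular $C$ does not depend on $\gamma$, $\delta$ or $T$.

With $\cM=\frac12|H|^2I-H\otimes H$ and $S=PI+\cM$, system \eqref{mhd} gives
\begin{equation}\label{eqs}
\rho\dot u=Lu-\dv S,\qquad P_t+\dv(Pu)+(\gamma-1)P\dv u=0 .
\end{equation}
Set $v=L^{-1}\dv S$ and $w=u-v$. Since $\dv L=\kappa\Delta\dv$, we have
\begin{equation}\label{w}
Lw=\rho\dot u,\qquad \kappa\dv u-P=\kappa\dv w+\cR\cM .
\end{equation}
Write $a(w)=\mu\|\nabla w\|_2^2+(\mu+\lambda)\|\dv w\|_2^2$ and define
\begin{align*}
A(t)&=a(w)+\|P\|_2^2+\nu\|\nabla H\|_2^2,\\
B(t)&=\|\sqrt\rho\,\dot u\|_2^2+\kappa^{-1}\|P\|_3^3+\|H_t\|_2^2+\nu^2\|\Delta H\|_2^2 .
\end{align*}
By \eqref{class}, $A$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$. At $t=0$ we have $\|\nabla w\|_2\le\|\nabla u_0\|_2+C\|S\|_2$, and \eqref{small} gives $\|P\|_2\le\bar\rho^{3/4}$ and $\|\cM\|_2\le CM_2^{3/4}$. Thus $A(0)\le N$ for a constant $N>0$ depending only on $\mu,\lambda,\nu,\bar\rho,M_1,M_2$.

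\begin{prop}\label{boot}
If $\delta$ is small and
\begin{equation}\label{hyp}
\rho\le2\bar\rho,\qquad A\le2N,\qquad\|H\|_2^2\le2\delta\qquad\text{on }[0,T],
\end{equation}
then
\begin{equation}\label{concl}
\rho\le\tfrac74\bar\rho,\qquad A(t)+\frac12\int_0^tB\,ds\le N,\qquad\|H\|_2^2\le\tfrac32\delta\qquad\text{on }[0,T].
\end{equation}
\end{prop}

The conclusions are proved in Lemmas \ref{monotone} and \ref{density}. We assume \eqref{hyp} for the rest of the section.

\begin{lem}\label{coercive}
We have $\|\rho\|_p^p\le C\delta$ for $\frac32\le p\le12$, and
\begin{equation}\label{AB}
A^2\le C\delta^{2/3}B,\qquad A\le C\eta^4B^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
Multiply the momentum equation by $u$, the induction equation by $H$, and the equation for $P$ by $(\gamma-1)^{-1}$. Add and integrate. The fluxes lie in $L^{3/2}$ and so contribute nothing at infinity. We obtain
\begin{equation}\label{energy}
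\int\Big(\frac12\rho|u|^2+\frac{P}{\gamma-1}+\frac12|H|^2\Big)\le E_0 .
\end{equation}
Hence $\|P\|_1\le\delta$. For $p\ge\frac32\ge\gamma$ we have $\rho^p\le(2\bar\rho)^pP$, which proves the first claim.

By \eqref{w},
\[
a(w)=-\int\rho\dot u\cdot w\le\|\rho\|_{3/2}^{1/2}\|\sqrt\rho\,\dot u\|_2\|w\|_6\le C\delta^{1/3}B^{1/2}a(w)^{1/2}.
\]
Thus $a(w)^2\le2N\,a(w)\le C\delta^{2/3}B$. Moreover,
\[
\|P\|_2^4\le\|P\|_1\|P\|_3^3\le C\delta B,\qquad\|\nabla H\|_2^4\le\|H\|_2^2\|\Delta H\|_2^2\le C\delta B .
\]
This proves the first inequality in \eqref{AB}. The second follows from $A^3\le2NA^2$ and $\delta^{2/3}=\eta^{12}$.
\end{proof}

\begin{lem}\label{norms}
We have
\begin{gather}
\|H\|_\infty^2+\|\nabla H\|_3^2\le C\|\nabla H\|_2\|\Delta H\|_2\le C(AB)^{1/2},\label{nH}\\
\|\nabla u\|_2^2\le CA,\qquad\|\nabla u\|_3\le CB^{1/3},\qquad\|u\|_\infty^2+\|\nabla u\|_6^2\le C(1+B),\label{nu}\\
\|\kappa\dv u-P\|_3\le C\eta B^{1/3}.\label{nF}
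\end{gather}
\end{lem}

\begin{proof}
Estimate \eqref{nH} is interpolation. By \eqref{w}, $\|\nabla w\|_6\le C\|\rho\dot u\|_2\le CB^{1/2}$. Together with \eqref{AB}, this gives
\[
\|\nabla w\|_3+\|\cM\|_3\le C(AB)^{1/4}+CA\le C\eta B^{1/3},
\]
and \eqref{nF} follows from \eqref{w}. We also have
\[
\|\cM\|_2\le C\|H\|_3\|H\|_6\le CA^{1/2},\qquad\|\cM\|_6\le C\|H\|_\infty\|H\|_6\le CB^{1/4},\qquad\|P\|_6\le C.
\]
Insert these bounds in $\|\nabla u\|_p\le\|\nabla w\|_p+C\|P\|_p+C\|\cM\|_p$ for $p=2,3,6$, and use $\|u\|_\infty^2\le C\|\nabla u\|_2\|\nabla u\|_6$. This yields \eqref{nu}.
\end{proof}

\begin{lem}\label{monotone}
If $\delta$ is small, the last two inequalities in \eqref{concl} hold.
\end{lem}

\begin{proof}
We differentiate the three parts of $A$. Test $Lw=\rho\dot u$ with $w_t=\dot u-(u\cdot\nabla u+v_t)$. Cauchy's inequality gives
\[
\ddt a(w)+\|\sqrt\rho\,\dot u\|_2^2\le\|\sqrt\rho\,(u\cdot\nabla u+v_t)\|_2^2 .
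\]
By \eqref{eqs},
\[
v_t=-L^{-1}\nabla\dv(Pu)-(\gamma-1)L^{-1}\nabla(P\dv u)+L^{-1}\dv\cM_t,
\]
so that
\[
\|v_t\|_2\le C\big(\|Pu\|_2+\|P\dv u\|_{6/5}+\|\cM_t\|_{6/5}\big)\le C\|P\|_3\|\nabla u\|_2+C\|H\|_3\|H_t\|_2 .
\]
Also $\|u\cdot\nabla u\|_2\le C\|\nabla u\|_2\|\nabla u\|_3$, and $\|H\|_3^2\le C\delta^{1/2}$ by \eqref{hyp}. Hence \eqref{nu} and \eqref{AB} give
\begin{equation}\label{d1}
\ddt a(w)+\|\sqrt\rho\,\dot u\|_2^2\le CAB^{2/3}+C\delta^{1/2}B\le C\eta B .
\end{equation}
Next, multiply the equation for $P$ by $2P$ and use \eqref{nF}:
\begin{equation}\label{d2}
\ddt\|P\|_2^2+\frac{2\gamma-1}{\kappa}\|P\|_3^3=-\frac{2\gamma-1}{\kappa}\int P^2(\kappa\dv u-P)\le C\eta B .
\end{equation}
Finally, square the equation $H_t-\nu\Delta H=\nabla\times(u\times H)$ and use Lemma \ref{norms} and \eqref{AB}:
\begin{equation}\label{d3}
\begin{aligned}
\nu\ddt\|\nabla H\|_2^2+\|H_t\|_2^2+\nu^2\|\Delta H\|_2^2&=\|\nabla\times(u\times H)\|_2^2\\
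&\le C\|\nabla u\|_2^2\big(\|H\|_\infty^2+\|\nabla H\|_3^2\big)\\
&\le CA^{3/2}\|\Delta H\|_2\le C\eta B .
\end{aligned}
\end{equation}
Adding \eqref{d1}--\eqref{d3} gives $A'+B\le C\eta B$. For small $\delta$ we thus have $A'+\frac12B\le0$, which integrates to the second inequality in \eqref{concl}.

Testing the induction equation with $H$, we find
\[
\frac12\ddt\|H\|_2^2+\nu\|\nabla H\|_2^2=\int(u\times H)\cdot(\nabla\times H)\le C\|\nabla u\|_2\|H\|_2^{1/2}\|\nabla H\|_2^{3/2}.
\]
By Young's inequality and \eqref{AB}, $\ddt\|H\|_2^2\le CA^2\|H\|_2^2\le C\eta B\|H\|_2^2$. Since $\int_0^TB\,dt\le2N$, we get $\|H\|_2^2\le\delta e^{C\eta}\le\frac32\delta$ for small $\delta$.
\end{proof}

\begin{lem}\label{density}
If $\delta$ is small, then $\rho\le\frac74\bar\rho$ on $[0,T]$.
\end{lem}

\begin{proof}
Define
\[
\psi=\Delta^{-1}\dv(\rho u),\qquad Q=u\cdot\nabla\psi-\cR(\rho u\otimes u)-\cR\cM,\qquad\theta=\rho\,e^{\psi/\kappa}.
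\]
By \eqref{class}, $\rho$ and $\psi$ are continuous for $t\ge0$ and $C^1$ for $t>0$. Applying $\Delta^{-1}\dv$ to the momentum equation gives $\kappa\dv u=\dot\psi+P-Q$. Since $\dot\rho=-\rho\dv u$, it follows that
\begin{equation}\label{theta}
\kappa\dot\theta=(Q-P)\theta .
\end{equation}
By \eqref{nH} and \eqref{AB},
\[
\|\cR\cM\|_\infty\le C\|\cM\|_6^{1/2}\|\nabla\cM\|_6^{1/2}\le C\|H\|_\infty\|H\|_6^{1/2}\|\nabla H\|_6^{1/2}\le C(AB)^{1/2}\le C\eta B^{2/3}.
\]
Now use \eqref{k1} and \eqref{k2} with $m=\rho u$. Lemma \ref{coercive} gives $\|\rho\|_{L^2\cap L^{12}}\le C\eta$, so by \eqref{nu}
\begin{equation}\label{psiQ}
\begin{aligned}
\|\psi\|_\infty&\le C\|\rho\|_{L^3\cap L^{12}}\|u\|_6\le C\eta,\\
\|Q\|_\infty&\le C\|\nabla u\|_6\|u\|_\infty\|\rho\|_{L^2\cap L^{12}}+C\eta B^{2/3}\le C\eta(1+B).
\end{aligned}
\end{equation}

Suppose $\rho(x,t_2)>\bar\rho$, and follow the particle path backwards from $(x,t_2)$. It extends continuously to $t=0$, because $u$ is bounded and is Lipschitz in $x$ for $t>0$. Let $t_1\in[0,t_2)$ be the last time at which $\rho=\bar\rho$ on this path. On $(t_1,t_2)$ we have $P\ge1$ along the path. So for small $\delta$, \eqref{theta} and \eqref{psiQ} give
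\[
D_t(\kappa\log\rho+\psi)=Q-P\le C\eta(1+B)-1\le C\eta B .
\]
Integrating from $t_1$ to $t_2$ and using Lemma \ref{monotone}, we obtain
\[
\kappa\log\frac{\rho(x,t_2)}{\bar\rho}\le2\sup_{[0,T]}\|\psi\|_\infty+C\eta\int_0^TB\,dt\le C\eta .
\]
For small $\delta$ the right side is at most $\kappa\log\frac74$. This proves the lemma, and with it Proposition \ref{boot}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\delta$ as in Proposition \ref{boot}, and let $[0,T^*)$ be the maximal interval of existence of the solution given by Lemma \ref{local}. The quantities $\|\rho\|_\infty$, $A$ and $\|H\|_2$ are continuous in time, and \eqref{hyp} holds strictly at $t=0$. By Proposition \ref{boot} and continuity, all the estimates of Section 3 hold on $[0,T^*)$. In particular $0\le\rho\le2\bar\rho$ and $B\in L^1(0,T^*)$.

Suppose that $T^*<\infty$. Put $\tau=T^*/2$ and $J=[\tau,T^*)$. We shall bound on $J$ the norms listed in Lemma \ref{local}. No further smallness is needed, and $C$ may now depend also on $\gamma$, $q$, $T^*$ and the solution at time $\tau$. The regularity \eqref{class} justifies the computations on compact subintervals of $J$.

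\begin{lem}\label{c1}
The function $B$ is bounded on $J$, and $h:=1+\|\nabla\dot u\|_2+\|\nabla H_t\|_2$ belongs to $L^2(J)$.
\end{lem}

\begin{proof}
Write $\rho\dot u=\dv\Sigma$ with $\Sigma=\mu\nabla u+(\mu+\lambda)(\dv u)I-S$. Following \cite{Hoff}, apply $\partial_t+\dv(u\,\cdot)$ to each component. The left side becomes $\rho D_t\dot u$. On the right use the identity
\[
\partial_t\partial_kf+\dv(u\,\partial_kf)=\partial_k(\dot f+f\dv u)-\dv(f\,\partial_ku).
\]
Testing with $\dot u$ then gives
\[
\frac12\ddt\|\sqrt\rho\,\dot u\|_2^2+\int\dot\Sigma:\nabla\dot u\le C\int|\Sigma||\nabla u||\nabla\dot u| .
\]
We have $D_t\partial_ku=\partial_k\dot u-\partial_ku\cdot\nabla u$, $\dot P=-\gamma P\dv u$ and $\dot H=\nu\Delta H+H\cdot\nabla u-H\dv u$. Therefore
\[
\big|\dot\Sigma-\mu\nabla\dot u-(\mu+\lambda)(\dv\dot u)I\big|+|\Sigma||\nabla u|\le C\big(|\nabla u|+P+|H|^2\big)|\nabla u|+C|H||\Delta H| .
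\]
By Lemma \ref{norms}, the right side has $L^2$ norm at most $C(1+B)$. Hence
\begin{equation}\label{udot}
\ddt\|\sqrt\rho\,\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\le C(1+B)^2 .
\end{equation}
Next, differentiate the induction equation in time, test with $H_t$, and write $u_t=\dot u-u\cdot\nabla u$:
\begin{equation}\label{Ht}
\begin{aligned}
\ddt\|H_t\|_2^2+\nu\|\nabla H_t\|_2^2&\le C\|(u\times H)_t\|_2^2\\
&\le C\big(\|\dot u\|_6\|H\|_3+\|u\|_6\|\nabla u\|_6\|H\|_6+\|u\|_\infty\|H_t\|_2\big)^2\\
&\le C\|\nabla\dot u\|_2^2+C(1+B)^2 .
\end{aligned}
\end{equation}
Let $Z=1+K\|\sqrt\rho\,\dot u\|_2^2+\|H_t\|_2^2$ with $K\ge1$ a large constant. The bound for $\nabla\times(u\times H)$ in \eqref{d3} gives $\nu\|\Delta H\|_2\le\|H_t\|_2+C\|\Delta H\|_2^{1/2}$, so $1+B\le CZ$. Thus \eqref{udot} and \eqref{Ht} imply
\[
Z'+\|\nabla\dot u\|_2^2+\nu\|\nabla H_t\|_2^2\le C(1+B)Z .
\]
Since $B\in L^1(J)$, Gronwall's inequality completes the proof.
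\end{proof}

\begin{lem}\label{c2}
On $J$ we have
\[
\|\nabla\rho\|_{L^2\cap L^6}+\|\nabla u\|_{H^1}+\|H\|_{H^2}\le C,\qquad\|\nabla u\|_\infty+\|\nabla^2u\|_6+\|\nabla^2H\|_6\le Ch .
\]
\end{lem}

\begin{proof}
By Lemmas \ref{norms} and \ref{c1}, $H$ is bounded in $H^2$ and $u$ is bounded in $D^1\cap W^{1,6}$. The induction equation then gives $\|\nabla^2H\|_6\le C(1+\|H_t\|_6)\le Ch$.

Put $f=\rho\dot u+\dv\cM$, so that $\|f\|_2\le C$ and $\|f\|_6\le Ch$. Put also $y=e+\|\nabla\rho\|_{L^2\cap L^6}$. We have $u=L^{-1}f+\kappa^{-1}\nabla\Delta^{-1}P$ and $|\nabla P|\le C|\nabla\rho|$. The elliptic bounds of Section 2 and \eqref{k3} yield
\begin{equation}\label{ell}
\|\nabla^2u\|_2\le Cy,\qquad\|\nabla^2u\|_6\le C(h+y),\qquad\|\nabla u\|_\infty\le C(h+\log y).
\end{equation}
Differentiating the continuity equation in $x$ gives
\[
y'\le C\|\nabla u\|_\infty\,y+C\|\nabla^2u\|_{L^2\cap L^6}\le C(h+\log y)\,y .
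\]
By Gronwall's inequality $\log y$ is bounded on $J$. The remaining claims follow from \eqref{ell}.
\end{proof}

For the second derivatives of the density we return to \eqref{theta}. This avoids any estimate of $u_{tt}$ or $\nabla^3u$.

\begin{lem}\label{c3}
The functions $\rho$ and $P$ are bounded in $X:=H^2\cap W^{2,q}$ on $J$.
\end{lem}

\begin{proof}
Let $\|f\|_Y=\|f\|_{W^{1,\infty}}+\|\nabla^2f\|_{L^2\cap L^q}$. Since $X\subset W^{1,\infty}$, the Leibniz rule and the standard Moser product estimate give
\begin{equation}\label{prod}
\|f\varphi\|_X\le C\|f\|_Y\|\varphi\|_X,\qquad\|f\varphi\|_X\le C\big(\|f\|_\infty\|\varphi\|_X+\|\varphi\|_\infty\|f\|_X\big).
\end{equation}
Differentiating $f_t+u\cdot\nabla f=\dot f$ up to twice in $x$ gives the usual transport estimate
\begin{equation}\label{transport}
\|f(t)\|_X\le\|f(\tau)\|_X+C\int_\tau^t\big(\|u\|_Y\|f\|_X+\|\dot f\|_X\big)\,ds .
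\end{equation}

By Lemma \ref{c2}, $\|u\|_Y+\|H\|_X\le Ch$. The same lemma shows that $\rho u$, and hence $\nabla\psi$, is bounded in $H^1\cap W^{1,6}$. As $\psi$ is bounded, $e^{\pm\psi/\kappa}$ and $e^{\pm\gamma\psi/\kappa}$ are bounded in $Y$. Since $\theta^\gamma=Pe^{\gamma\psi/\kappa}$, it follows from \eqref{prod} that
\[
z:=1+\|\theta\|_X+\|\theta^\gamma\|_X\quad\text{is comparable to}\quad1+\|\rho\|_X+\|P\|_X .
\]
The operators $\nabla\Delta^{-1}\dv$ and $\cR$ are bounded on $X$. Therefore
\[
\|Q-P\|_X\le C\|u\|_Y^2\|\rho\|_X+C\|H\|_X^2+\|P\|_X\le Ch^2z,
\]
while $\|Q-P\|_\infty\le C$ by \eqref{psiQ} and Lemma \ref{c1}. For $\beta\in\{1,\gamma\}$, equation \eqref{theta} gives $\kappa D_t\theta^\beta=\beta(Q-P)\theta^\beta$. Since $\theta$ is bounded, the second estimate in \eqref{prod} shows that $\|D_t\theta^\beta\|_X\le Ch^2z$. Now \eqref{transport} yields
\[
z(t)\le C+C\int_\tau^th^2z\,ds .
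\]
Because $h\in L^2(J)$, Gronwall's inequality bounds $z$ on $J$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $t_0\in J$, the triple $(\rho,u,H)(t_0)$ satisfies \eqref{reg}, and it satisfies \eqref{comp} with $g=-(\sqrt\rho\,\dot u)(t_0)$. By \eqref{energy} and Lemmas \ref{c1}--\ref{c3}, the norms in Lemma \ref{local} are bounded independently of $t_0$. So these data generate a solution on $[t_0,t_0+T_0]$, with $T_0$ independent of $t_0$.

Choose $t_0\in J$ with $t_0+T_0>T^*$. By uniqueness, the new solution agrees with the old one on $[t_0,T^*)$. Together they form a solution in the class \eqref{class} on $[0,t_0+T_0]$, which contradicts the maximality of $T^*$. Hence $T^*=\infty$. The bound $0\le\rho\le2\bar\rho$ was shown at the start of this section, and uniqueness is part of Lemma \ref{local}.
\end{proof}

\end{document}
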